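\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\title{Small-time global null controllability of viscous conservation laws with arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $y_t+f(y)_x-y_{xx}=u(t)$ on $[0,1]$, with a boundary control $y(t,0)=v(t)$ and the Dirichlet condition $y(t,1)=0$. We prove that it is small-time globally null controllable for every locally Lipschitz flux $f$. For the generalized Burgers fluxes $|y|^{\gamma-1}y$ and $|y|^\gamma$, this was known for $\gamma>3/2$ and $\gamma\geq2$ respectively. For these two families, with $\gamma>1$, we also show that $u$ alone suffices whenever the flux is not $y^2$, and that $v$ alone suffices for the first family but not for the second. The main tool is an averaging of the flux by fast oscillations of $u$.
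\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of the system}

Let $T>0$ and let $f:\R\to\R$ be locally Lipschitz. We study the system
\begin{equation}\label{S}\tag{$S_f$}
\left\{\begin{array}{ll}
y_t+f(y)_x-y_{xx}=u(t)\quad&\text{on }(0,T)\times(0,1),\\
y(t,0)=v(t)&\text{on }(0,T),\\
y(t,1)=0&\text{on }(0,T),\\
y(0,x)=y_0(x)&\text{on }(0,1),
\end{array}\right.
\end{equation}
in which both controls are scalar functions of time. The model cases are the generalized Burgers' equations, which we name as in \cite{Rob23}:
\[
(E_\gamma):\ f(y)=|y|^{\gamma-1}y,\qquad\qquad (F_\gamma):\ f(y)=|y|^\gamma .
\]
The system is \emph{small-time globally null controllable} if every bounded initial datum can be driven to $0$ in every time $T>0$. We ask which fluxes have this property, and whether both controls are needed.

\subsection{Motivation and existing results}

System \eqref{S} is a one-dimensional model for Lions' problem on the controllability of the Navier--Stokes equations with a no-slip condition on the uncontrolled boundary; see \cite{CMS20}. The control $u$ stands for a pressure gradient. Coron's return method \cite{Cor07} suggests flushing the initial datum out with a fast flow. Such a flow leaves a boundary layer at the uncontrolled wall, and this layer must then be removed.

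Most known results concern the classical Burgers' equation $(F_2)$. One boundary control gives local controllability \cite{FI96}, but boundary controls alone do not give small-time global null controllability \cite{FG07,GI07}. With $u$ alone, local null controllability with small controls fails in small time \cite{Mar18}, and even in any finite time \cite{NT25}. Chapouly \cite{Cha09} obtained a small-time global result with $u$ and two boundary controls. Marbach \cite{Mar14} removed the control at $x=1$ by showing, through the Cole--Hopf transform, that the boundary layer dissipates. General fluxes have been treated by L\'eautaud \cite{Lea12}, for constant targets in the vanishing viscosity regime, and by Ancona and Nguyen \cite{AN21} in the inviscid case.

The closest work is that of Robin \cite{Rob23}, who proved the small-time global null controllability of $(E_\gamma)$ for $\gamma>3/2$ and of $(F_\gamma)$ for $\gamma\ge2$. To our knowledge these ranges have not been improved. The threshold comes from the layer: a flow of amplitude $\theta$ leaves a residue whose first moment is of order $\theta^{3-2\gamma}$. Robin left open the range $1<\gamma\le3/2$ and the case of general fluxes, and he mentioned highly oscillating controls as a possible approach. We answer both questions, and oscillating controls are indeed our main tool.

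\subsection{Statement of the main results}

We call the controls \emph{admissible} if $u\in L^\infty(0,T)$ and $v\in H^{1/4}(0,T)\cap L^\infty(0,T)$. Since $1/4<1/2$, admissible controls can be concatenated. For such controls and $y_0\in L^\infty(0,1)$, system \eqref{S} has a unique solution in
\[
C^0([0,T];L^2)\cap L^2(0,T;H^1)\cap L^\infty((0,T)\times(0,1)).
\]
This is classical. One truncates $f$, lifts $v$ by the heat equation \cite[Chapter 4]{LM72}, applies the contraction principle, and removes the truncation by \eqref{sup} below.

\begin{theorem}\label{th:main}
Let $f$ be any locally Lipschitz function, $y_0\in L^\infty(0,1)$ and $T>0$. There are admissible controls $u,v$ for which the solution of \eqref{S} satisfies $y(T)=0$. In particular, this holds for $(E_\gamma)$ and $(F_\gamma)$ for all $\gamma\geq1$.
\end{theorem}

For the generalized Burgers' equations other than $(F_2)$, a single control is enough.

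\begin{theorem}\label{th:u}
Consider $(E_\gamma)$ with $\gamma>1$, or $(F_\gamma)$ with $\gamma>1$ and $\gamma\ne2$. For all $y_0\in L^\infty(0,1)$ and $T>0$, there is $u\in L^\infty(0,T)$ such that the solution with $v=0$ satisfies $y(T)=0$. Moreover, for fixed $T$, one can choose $u$ so that $\|u\|_{L^\infty}\to0$ as $\|y_0\|_{L^\infty}\to0$.
\end{theorem}

\begin{theorem}\label{th:v}
Let $\gamma>1$ and impose $u=0$. Then $(E_\gamma)$ is small-time globally null controllable, and $(F_\gamma)$ is not.
\end{theorem}

\begin{remark}
The last assertion of Theorem \ref{th:u} is false for $(F_2)$, by \cite{Mar18}. In Theorem \ref{th:main}, the null state cannot be replaced by an arbitrary trajectory; see Proposition \ref{prop:cosh}.
\end{remark}

The proof of Theorem \ref{th:main} is organized as follows.
\begin{itemize}
\item Averaging (Section \ref{sec:av}). A bounded, fast, zero-mean oscillation of $\int_0^tu$ creates a negligible boundary layer and replaces $f$ by an average of its translates. Either some averages have an arbitrarily large drift, or one of them is the sum of a quadratic and a globally Lipschitz function.
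\item Hyperbolic stage (Section \ref{sec:hyp}). A large drift flushes out the initial datum and leaves no residue. For a nearly quadratic flux, we flush with a large constant state, which leaves a residue of bounded mass.
\item Passive stage (Section \ref{sec:pas}). This residue dissipates by itself.
\item Parabolic stage (Section \ref{sec:par}). A fixed point argument handles globally Lipschitz fluxes, and hence small data for every flux.
\end{itemize}
The averaging step is a form of the convexification principle, used by Agrachev and Sarychev \cite{AS05} for the Navier--Stokes equations and by Shirikyan \cite{Shi13} for Burgers' equation. In the nearly quadratic case we follow the strategy of \cite{Mar14,Rob23}. Theorems \ref{th:u} and \ref{th:v} are proved in Sections \ref{sec:u} and \ref{sec:v}.

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for $L^p$ norms, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(0,1)$, and $e_k=\sqrt2\sin(k\pi x)$. A solution is \emph{free} if $u=v=0$. Constants $C$ may change from line to line. The facts below are standard; see \cite{LSU68} for the linear theory.

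\subsubsection{Comparison and contraction}

A bounded subsolution and a bounded supersolution that are ordered on the parabolic boundary are ordered everywhere. This holds for \eqref{S}, and also for $\partial_t+a\partial_x-\partial_{xx}$ with $a$ bounded. In particular, with $U(t)=\int_0^tu$,
\begin{equation}\label{sup}
\|y-U\|_\infty\le\max\big(\|y_0\|_\infty,\|v-U\|_\infty,\|U\|_\infty\big).
\end{equation}
If $y,\tilde y$ are solutions with the same controls and $\rho\in C^2([0,1])$ is nonnegative, Kato's inequality reads
\begin{equation}\label{kato}
\frac{d}{dt}\int_0^1|y-\tilde y|\rho\le\int_0^1|y-\tilde y|\Big(\frac{f(y)-f(\tilde y)}{y-\tilde y}\rho'+\rho''\Big).
\end{equation}
Taking $\rho=1$ shows that $\|y-\tilde y\|_1$ is nonincreasing.

\subsubsection{Smoothing estimates}

Whatever the flux, a free solution satisfies $\frac{d}{dt}\|y\|_2^2=-2\|y_x\|_2^2$, and $\|y\|_\infty$ is nonincreasing. Hence, for each $\tau>0$, there is $t^*\in(0,\tau)$ with $y(t^*)\in H^1_0$ and
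\begin{equation}\label{free}
\|y(\tau)\|_\infty\le\|y_x(t^*)\|_2\le\tau^{-1/2}\|y_0\|_2 .
\end{equation}
The Dirichlet heat semigroup $S(t)$ of a bounded interval satisfies
\begin{equation}\label{heat}
\|S(t)\partial_xg\|_p\le Ct^{-1/2}\|g\|_p\quad(p=2,\infty),\qquad \|S(t)g\|_\infty\le Ct^{-1/4}\|g\|_2 .
\end{equation}
We use Gronwall's lemma in the following form. If a bounded function $\ell\geq0$ satisfies $\ell(t)\le c_0+C\int_0^t(t-s)^{-1/2}\ell(s)ds$ on $[0,T]$, then $\ell\le C'c_0$, where $C'$ depends only on $C$ and $T$.

\section{Averaging of the flux}\label{sec:av}

We say that \eqref{S} is \emph{approximately null controllable} if, for all $y_0\in L^\infty$ and $T,\eps>0$, some admissible controls give $\|y(T)\|_2\le\eps$. For a compactly supported probability measure $\mu$ on $\R$, set
\[
f_\mu(s)=\int f(s+\sigma)\,d\mu(\sigma).
\]
Note that $(f_\mu)_\nu=f_{\mu*\nu}$. Let $\cP$ be the set of such measures that have zero mean.

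\subsection{Oscillating controls}

\begin{proposition}\label{prop:av}
Let $\mu\in\cP$, and let $\bar y$ solve $(S_{f_\mu})$ with datum $y_0$ and admissible controls $\bar u,v$. There are $u_n\in L^\infty(0,T)$ such that the solutions $y_n$ of \eqref{S} with datum $y_0$ and controls $u_n,v$ satisfy $y_n(T)\to\bar y(T)$ in $L^2(0,1)$.
\end{proposition}

\begin{proof}
Let $h$ be a bounded $1$-periodic function whose law on $(0,1)$ is $\mu$. Choose $U_n\in C_c^\infty(0,T)$ with $\|U_n\|_\infty\le\|h\|_\infty$ and $\|U_n-h(n\,\cdot)\|_{L^1(0,T)}\to0$. For every continuous $\varphi$, the sequence $\varphi(U_n)$ converges weakly-$*$ to $\int\varphi\,d\mu$. Therefore
\[
U_n\overset{*}{\rightharpoonup}0,\qquad g_n:=f(\bar y+U_n)-f_\mu(\bar y)\overset{*}{\rightharpoonup}0\qquad\text{in }L^\infty .
\]
The second limit is immediate when $\bar y$ is replaced by a simple function, and follows in general by uniform approximation.

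Take $u_n=\bar u+U_n'$. By \eqref{sup}, the $y_n$ are uniformly bounded. Let $B_n$ solve the heat equation with zero initial datum and the value $-U_n$ at both endpoints, and let $J_n(t)=\int_0^tS(t-s)\partial_xg_n(s)ds$. Both sequences are uniformly bounded. At each interior point $(t,x)$, they are the integrals of $U_n$ and $g_n$ against fixed $L^1$ kernels, so they tend to $0$ pointwise. Thus $\|B_n(t)\|_2+\|J_n(t)\|_2\to0$ for every $t\in[0,T]$.

The remainder $r_n=y_n-\bar y-U_n-B_n$ has zero initial and boundary values, and
\[
\partial_tr_n-\partial_{xx}r_n=-\partial_x\big(f(y_n)-f(\bar y+U_n)\big)-\partial_xg_n .
\]
Duhamel's formula and \eqref{heat} give
\[
\|r_n(t)\|_2\le\|J_n(t)\|_2+C\int_0^t(t-s)^{-1/2}\big(\|r_n(s)\|_2+\|B_n(s)\|_2\big)ds .
\]
By the lemmas of Fatou and Gronwall, the bounded function $\limsup_n\|r_n(t)\|_2$ vanishes on $[0,T]$. Since $U_n(T)=0$, the result follows.
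\end{proof}

\subsection{An alternative for the averaged fluxes}

\begin{proposition}\label{prop:alt}
Every locally Lipschitz $f$ has at least one of the following properties.
\begin{itemize}
\item[(A)] For all $M,\Lambda>0$, there is $\mu\in\cP$ such that $f_\mu$ is smooth and $|f_\mu'|\ge\Lambda$ on $[-M,M]$.
\item[(B)] There are $\mu\in\cP$, $b\in\R$ and $L\geq0$ such that $F=f_\mu$ is smooth and
\begin{equation}\label{quad}
|F'(s)-bs|\le L\qquad\text{for all }s\in\R .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\mu_0\in\cP$ with a smooth density and let $g=f_{\mu_0}'$. Suppose that (A) fails for some $M,\Lambda$. In $C^0([-M,M])$, the convex set $\{g_\mu:\mu\in\cP\}$ is then disjoint from the open convex set $\{\varphi:\varphi>\Lambda\}$. By the Hahn--Banach theorem, there is a nonzero signed measure $\nu_+$ on $[-M,M]$ such that $\int g_\mu d\nu_+\le\int\varphi\,d\nu_+$ for all $\mu\in\cP$ and all $\varphi>\Lambda$. We may add any nonnegative function to $\varphi$, so $\nu_+\ge0$, and we normalize it to be a probability measure. By Fubini's theorem, $G=g_{\nu_+}$ satisfies
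\[
\int G\,d\mu\le\Lambda\qquad\text{for all }\mu\in\cP .
\]
The choice $\mu=(\sigma\delta_s+s\delta_{-\sigma})/(s+\sigma)$ gives
\[
\frac{G(s)-\Lambda}{s}\le\frac{\Lambda-G(-\sigma)}{\sigma}\qquad\text{for all }s,\sigma>0 .
\]
Let $b_+$ be the supremum of the left-hand side. Then $g_{\nu_+}(s)\le\Lambda+b_+s$ on $\R$.

The same argument for $-g$ gives a probability measure $\nu_-$ on $[-M,M]$ and $b_-\in\R$ with $g_{\nu_-}(s)\ge-\Lambda+b_-s$ on $\R$. Average the first inequality against $\nu_-$ and the second against $\nu_+$. For $\nu=\nu_+*\nu_-$ we find
\[
b_-s-C\le g_\nu(s)\le b_+s+C\qquad\text{on }\R .
\]
This forces $b_-=b_+$. Translating $\nu$ so that it has zero mean only changes $C$, and then (B) holds with $\mu=\mu_0*\nu$.
\end{proof}

\section{Hyperbolic stage: flushing the initial datum}\label{sec:hyp}

In this section $M\geq\|y_0\|_\infty$. For $\Lambda\ge1$ we use the barrier
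\[
\phi(t,x)=Me^{x-(\Lambda-1)t}.
\]
It satisfies $0\le\phi\le eM$, $\phi(0,\cdot)\ge M$, and $\phi_t+a\phi_x-\phi_{xx}=(a-\Lambda)\phi$ for any coefficient $a$.

\subsection{Fluxes with a large drift}

\begin{lemma}\label{lem:drift}
Let $F\in C^1(\R)$ satisfy $|F'|\ge\Lambda\geq 1$ on $[-M,M]$. The free solution of $(S_F)$ satisfies $\|y(T)\|_\infty\le Me^{1-(\Lambda-1)T}$.
\end{lemma}

\begin{proof}
We have $|y|\le M$, and $F'$ has a constant sign on $[-M,M]$. Changing $x$ into $1-x$ if necessary, we may assume that $a=F'(y)\ge\Lambda$. The comparison principle for $\partial_t+a\partial_x-\partial_{xx}$ then gives $|y|\le\phi$.
\end{proof}

\subsection{Nearly quadratic fluxes}

\begin{lemma}\label{lem:flush}
Let $F$ be smooth and satisfy \eqref{quad} with $b>0$, and let $\tau,\eta>0$. Set $d=eM+(L+1)/b$ and $\kappa=b(\theta-d)/2$. For all large $\theta$, the solution of $(S_F)$ with datum $y_0+\theta$ and controls $u=0$, $v=\theta$ satisfies
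\begin{equation}\label{residue}
-q_0\le y(\tau)-\theta\le\eta,\qquad\text{where}\quad q_0(x)=\eta+\frac{4e^2\kappa}{b}e^{-2\kappa(1-x)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Lambda$ so that $\phi(\tau,\cdot)\le\eta$, and write $\cN[z]=z_t+F'(z)z_x-z_{xx}$. If $b\theta-L\ge\Lambda$, then $\cN[\theta+\phi]\ge0$. Hence $y\le\theta+\phi$, which is the upper bound.

For the lower bound, let
\[
\zeta=\kappa(1-x)-1\in[-1,\infty),\qquad\psi=d+(\theta-d)\tanh\zeta,\qquad z=\psi-\phi .
\]
Then $\psi_x=-2\kappa^2/(b\cosh^2\zeta)$ and $\psi_{xx}=2\kappa\tanh(\zeta)\psi_x$. By \eqref{quad} and the choice of $d$,
\[
F'(z)\ge b\psi-beM-L=2\kappa\tanh\zeta+1 .
\]
Consequently,
\[
\cN[z]=(\Lambda-F'(z))\phi+(F'(z)-2\kappa\tanh\zeta)\psi_x\le(\Lambda-2\kappa\tanh\zeta)\phi-\frac{2\kappa^2}{b\cosh^2\zeta}.
\]
Where $\zeta\ge1$, this is negative as soon as $2\kappa\tanh1\ge\Lambda$. Where $|\zeta|\le1$, it is at most $(\Lambda+2\kappa)eM-2\kappa^2/(b\cosh^21)$, which is negative for large $\theta$.

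On the parabolic boundary we have $z(0,\cdot)\le\theta-M$, $z(\cdot,0)\le\theta$, and $z(\cdot,1)\le d-(\theta-d)\tanh1\le0$ for large $\theta$. Thus $y\ge z$. It remains to note that $\theta-\psi=\frac{2\kappa}{b}(1-\tanh\zeta)\le\frac{4\kappa}{b}e^{-2\zeta}$.
\end{proof}

\section{Passive stage: decay of the residue}\label{sec:pas}

This section completes the treatment of nearly quadratic fluxes.

\begin{proposition}\label{prop:quad}
If $F$ is smooth and satisfies \eqref{quad} with $b\neq0$, then $(S_F)$ is approximately null controllable.
\end{proposition}

Replacing $y$ by $-y$ and $F$ by $-F(-\,\cdot)$ if necessary, we assume that $b>0$. We also assume that $F(0)=0$. The Cole--Hopf transform does not linearize $(S_F)$, but it still yields a linear differential inequality.

\begin{lemma}\label{lem:passive}
Let $q_0$ be as in \eqref{residue} with $\eta\le1$, and let $-q$ be the free solution of $(S_F)$ with datum $-q_0$. Then $\|q(\tau)\|_2\le C(\eta+\kappa^{-1/2})$, where $C$ depends only on $b,L,\tau$.
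\end{lemma}

\begin{proof}
The function $q$ is nonnegative, and smooth for $t>0$, so $q_x(t,0)\ge0$. Since $F(-q)\le\frac b2q^2+Lq$, the primitive $W=\int_0^xq$ satisfies
\[
W_t=F(-q)+q_x-q_x(t,0)\le W_{xx}+\tfrac b2W_x^2+LW_x .
\]
Hence $Z=e^{bW/2}-1\geq0$ satisfies $Z_t\le Z_{xx}+LZ_x$, with $Z(t,0)=Z_x(t,1)=0$. Multiplying by $Z$ and integrating gives $\frac{d}{dt}\|Z\|_2^2+\|Z_x\|_2^2\le L^2\|Z\|_2^2$. As $Z_x\ge bq/2$ and $\|q\|_2$ is nonincreasing,
\[
\frac{b^2\tau}{4}\|q(\tau)\|_2^2\le\int_0^\tau\|Z_x\|_2^2\,dt\le e^{L^2\tau}\|Z(0)\|_2^2 .
\]
Finally, $\frac b2W(0,x)\le\frac{b\eta}2+e^2e^{-2\kappa(1-x)}$, so that $\|Z(0)\|_2\le C(\eta+\kappa^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
Let $\tau=T/3$. Starting from $y_0$, perform four operations: add $\theta$; evolve for a time $\tau$ with $u=0$ and $v=\theta$; subtract $\theta$; evolve freely for a time $\tau$. By Lemma \ref{lem:flush} and comparison, the final state lies between $-q(\tau)$ and $\eta$. By Lemma \ref{lem:passive}, we can fix $\eta$ and then $\theta$ so that its $L^2$ norm is at most $\eps/2$.

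It remains to realize the two jumps with admissible controls. Apply $u=\pm\theta/\sigma$ and $v=0$ during a time $\sigma$ to a bounded datum $z_0$. By \eqref{sup}, the solution $z$ is bounded independently of $\sigma$. Hence, in $L^2$,
\[
z(\sigma)=S(\sigma)z_0\pm\frac\theta\sigma\int_0^\sigma S(s)1\,ds+O(\sqrt\sigma)\longrightarrow z_0\pm\theta\qquad(\sigma\to0).
\]
Replace the jumps by these motions. All four solution maps are $L^1$ contractions, so the new final state converges in $L^1$ to the previous one. It is uniformly bounded, so it also converges in $L^2$. For small $\sigma<T/6$ its norm is at most $\eps$, and free evolution up to time $T$ does not increase it.
\end{proof}

\section{Parabolic stage: exact null controllability}\label{sec:par}

The next lemma follows from a well-known argument; compare \cite{FI96,FG07,Rob23}. We include the proof because our flux is only Lipschitz.

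\begin{lemma}\label{lem:lip}
Let $F$ be globally $L$-Lipschitz and $T>0$. For every $y_0\in L^\infty(0,1)$, there is an admissible $v$ such that the solution of $(S_F)$ with $u=0$ satisfies $y(T)=0$ and $\|y\|_\infty\le C(L,T)\|y_0\|_\infty$.
\end{lemma}

\begin{proof}
Let $I=(-1,1)$, $O=(-\frac34,-\frac14)$ and $Q=(0,T)\times I$, and extend $y_0$ by zero. We use the following consequence of the Carleman estimate of \cite[Chapter I]{FI96}. If $\|a\|_{L^\infty(Q)}\le L$, the solutions of $\varphi_t+a\varphi_x+\varphi_{xx}=0$ that vanish at $x=\pm1$ satisfy
\[
\|\varphi(0)\|_{L^2(I)}\le C_0(L,T)\|\varphi\|_{L^2((0,T)\times O)} .
\]
By duality, there is $w$ supported in $[0,T]\times\overline O$ such that
\begin{equation}\label{lin}
\begin{gathered}
y_t+(ay)_x-y_{xx}=w,\qquad y(t,\pm1)=0,\\
y(0)=y_0,\qquad y(T)=0,\qquad\|w\|_{L^2(Q)}\le C_0\|y_0\|_2 .
\end{gathered}
\end{equation}
All such $y$ lie in a fixed closed ball $\mathcal B$ of $X=L^2(0,T;H_0^1(I))\cap H^1(0,T;H^{-1}(I))$. This ball is convex, and compact in $L^2(Q)$.

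Assume first that $F\in C^1$. For $z\in\mathcal B$, let $\mathcal A(z)$ be the set of all $y$ satisfying \eqref{lin} for some such $w$, with $a=\int_0^1F'(sz)ds$. This is a nonempty convex subset of $\mathcal B$. If $z_n\to z$ in $L^2(Q)$, the coefficients converge boundedly and in measure, so $\mathcal A$ has a closed graph. Kakutani's theorem provides a fixed point, which solves \eqref{lin} with $(ay)_x=F(y)_x$. If $F$ is only Lipschitz, we mollify it and pass to the limit in $\mathcal B$.

By \eqref{heat}, the contribution of $w$ to Duhamel's formula is bounded in $L^\infty(Q)$ by $C\|w\|_{L^2(Q)}$. Picard's iteration therefore converges in $L^\infty(Q)$, and Gronwall's lemma gives $\|y\|_\infty\le C\|y_0\|_\infty$. Finally, $X\subset H^{1/2}(0,T;L^2)\cap L^2(0,T;H^1)$, so $v=y(\cdot,0)$ belongs to $H^{1/4}(0,T)$ by \cite[Chapter 4, Theorem 2.1]{LM72}. The restriction of $y$ to $(0,1)$ is the required solution.
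\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check that \eqref{S} is approximately null controllable, using the alternative of Proposition \ref{prop:alt}. In case (A), this follows from Lemma \ref{lem:drift} and Proposition \ref{prop:av}. In case (B), the system $(S_{f_\mu})$ is approximately null controllable, by Proposition \ref{prop:quad} if $b\ne0$ and by Lemma \ref{lem:lip} if $b=0$. Proposition \ref{prop:av} transfers this property to \eqref{S}.

We can thus make $\|y(T/3)\|_2$ arbitrarily small. After a free evolution, $\|y(2T/3)\|_\infty$ is arbitrarily small by \eqref{free}. On $(2T/3,T)$, apply Lemma \ref{lem:lip} to a globally Lipschitz function equal to $f$ on $[-1,1]$. If $y(2T/3)$ is small enough, the controlled solution stays in $[-1,1]$ and therefore solves \eqref{S}.
\end{proof}

\section{Controllability with the internal control alone}\label{sec:u}

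We now prove Theorem \ref{th:u}. Throughout this section $v=0$, the flux $f$ is as in that theorem, and $\alpha=\min(1,\gamma-1)$. The derivative $f'$ is positively homogeneous of degree $\gamma-1$ and locally $\alpha$-H\"older continuous.

\subsection{Toward a neighborhood of zero}\label{sec:uglobal}

Since $f'$ is not linear, there are $s,\sigma>0$ with $\sigma f'(s)+sf'(-\sigma)\ne0$. Take a periodic step function with values $s,-\sigma$ and zero mean, mollify it slightly, and multiply it by a small positive constant. We obtain a smooth $1$-periodic function $h$ with
\begin{equation}\label{h}
|h|\le1,\qquad\int_0^1h=0,\qquad c:=\int_0^1f'(h)\ne0 .
\end{equation}
This is the only point where $(F_2)$ has to be excluded.

If $\mu\in\cP$ is the law of $Ah$, then $f_\mu'(s)=A^{\gamma-1}(c+o(1))$ as $A\to\infty$, uniformly for bounded $s$. Lemma \ref{lem:drift} and Proposition \ref{prop:av} thus give approximate null controllability with $v=0$.

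\subsection{A superlinear contraction near zero}

The heat equation is not controllable by $u$ alone, since $\langle1,e_k\rangle=0$ for even $k$. We use a small oscillation to create a drift, which breaks this symmetry. A related use of the return method near zero, for a cubic coupling, appears in \cite{CGR10}.

\begin{proposition}\label{prop:step}
There are $\beta,C_*>0$ with the following property. Let $0<\tau\le1$ and $0<\eps\le e^{-C_*/\tau}$, and let $y_0\in H_0^1$ satisfy $\|y_0'\|_2\le\eps$. Then there are $t^*\in(\tau,2\tau)$ and a control with $\|u\|_\infty\le\eps^\beta$ such that $y(t^*)\in H^1_0$ and $\|y_x(t^*)\|_2\le\eps^{1+\beta}$.
\end{proposition}

\begin{proof}
We write $K$ for quantities of the form $e^{C/\tau}$, with $C$ independent of $\tau,\eps,y_0$ and $C_*$. Define $A<1$ by $\eps=A^{\gamma+1/16}$, and set
\[
\lambda=A^{\gamma-1},\qquad\delta=A^{1/16},\qquad\omega=A^{-1/2}.
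\]
Thus $\eps=A\lambda\delta$ and $\omega^{-1/4}=\delta^2$. By taking $C_*$ large, we can make any given product of $K$ with a positive power of $A$ smaller than $1$. The function $Y=y/A$ solves
\[
Y_t+\lambda f(Y)_x-Y_{xx}=u/A,\qquad\|Y_x(0)\|_2\le\lambda\delta .
\]

\emph{Step 1: the oscillation.} Fix $\chi\in C_c^\infty(0,1)$ that is nondecreasing on $(0,\frac13)$, equal to $1$ on $[\frac13,\frac23]$, and nonincreasing on $(\frac23,1)$. Let $U(t)=\chi(t/\tau)h(\omega t)$. By homogeneity, $f'(U)=a+m$, where
\[
a(t)=c\,\chi(t/\tau)^{\gamma-1},\qquad m(t)=\chi(t/\tau)^{\gamma-1}\big(f'(h(\omega t))-c\big).
\]
Each $g\in\{U,m\}$ is the product of a cutoff of total variation $2$ and a function of period $1/\omega$ with zero mean. Hence $|g|\le C$ and $|\int_0^tg|\le C/\omega$. Estimating directly, or after an integration by parts, we get for $q\in W^{1,1}(0,\tau)$ and $t\leq\tau$
\begin{equation}\label{osc}
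\Big|\int_0^te^{-k^2\pi^2(t-s)}g(s)q(s)ds\Big|\le C\big(\|q\|_\infty+\|q'\|_1\big)\min(k^{-2},\omega^{-1}).
\end{equation}
We will combine this with
\begin{equation}\label{sum}
\sum_{k\ge1}k^2\min(k^{-2},\omega^{-1})^2\le C\omega^{-1/2}=C\delta^4 .
\end{equation}

\emph{Step 2: the boundary layer.} Let $B$ solve the heat equation with zero initial datum and the value $-U$ at both endpoints. Then
\[
\langle B(t),e_k\rangle=-\langle1,e_k\rangle\,k^2\pi^2\int_0^te^{-k^2\pi^2(t-s)}U(s)ds,\qquad|\langle1,e_k\rangle|\le1/k .
\]
By \eqref{osc} and \eqref{sum}, $\|B(t)\|_2\le C\delta^2$ on $[0,\tau]$.

At the final time the layer is much smaller. With $\varrho=k^2\pi^2\tau$,
\[
\langle B(\tau),e_k\rangle=-\langle1,e_k\rangle\int_0^1\varrho e^{-\varrho(1-s)}\chi(s)\,h(\omega\tau s)\,ds .
\]
Since $\chi$ vanishes near $1$, each derivative of $s\mapsto\varrho e^{-\varrho(1-s)}\chi(s)$ is bounded uniformly in $\varrho>0$. Integrating by parts $N$ times, with the periodic zero-mean primitives of $h$, bounds the integral by $C_N(\omega\tau)^{-N}$. For a fixed $N\ge2\gamma$ we have $\omega^{-N}\le A^\gamma\le\lambda\delta^2$, and so
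\begin{equation}\label{Btau}
\|B(\tau)\|_2\le K\lambda\delta^2 .
\end{equation}

\emph{Step 3: the linear control.} Consider
\[
p_t+\lambda a(t)p_x-p_{xx}=\bar u(t),\qquad p(t,0)=p(t,1)=0,\qquad p(0)=Y(0).
\]
Take $\bar u=0$ outside $(\tau/3,2\tau/3)$, so that $\|p(\tau/3)\|_2\le\lambda\delta$. On that interval the drift is the constant $\lambda c$, and $0<|\lambda c|\le1$. Lemma \ref{lem:moment} in the appendix provides $\bar u$ with $\|\bar u\|_\infty\le K\delta$ and $p(2\tau/3)=0$. Hence $p(\tau)=0$. The usual $H^1$ energy estimate gives
\begin{equation}\label{p}
\|p\|_\infty+\|p_t\|_{L^2(0,\tau;L^2)}\le K\delta\le1 .
\end{equation}

\emph{Step 4: the remainder.} We apply the control $u=A(U'+\bar u)$ on $(0,\tau)$. It satisfies $\|u\|_\infty\le KA^{1/2}$, and \eqref{sup} gives $|Y|\le4$. The function $r=Y-U-B-p$ has zero initial and boundary values. As $f(U)$ does not depend on $x$,
\[
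r_t-r_{xx}=-\lambda R_x-\lambda mp_x,\qquad R=f(Y)-f(U)-f'(U)p .
\]
Inserting $f(U+p)$, we find $|R|\le C(|r|+|B|+|p|^{1+\alpha})$. Hence $\|R\|_2\le C\|r\|_2+K\delta^{1+\alpha}$.

By \eqref{p}, the functions $q_k=\langle p_x,e_k\rangle=-\langle p,e_k'\rangle$ satisfy $\|q_k\|_\infty+\|q_k'\|_1\le Ck$. Thus \eqref{osc} and \eqref{sum} give $\|\int_0^tS(t-s)m(s)p_x(s)ds\|_2\le C\delta^2$. Duhamel's formula now yields
\[
\|r(t)\|_2\le K\lambda\delta^{1+\alpha}+C\int_0^t(t-s)^{-1/2}\|r(s)\|_2\,ds,
\]
and therefore $\|r(\tau)\|_2\le K\lambda\delta^{1+\alpha}$.

Since $Y(\tau)=B(\tau)+r(\tau)$, this and \eqref{Btau} give $\|y(\tau)\|_2\le K\eps\delta^\alpha$. Let the solution evolve freely after time $\tau$. By \eqref{free}, $\|y_x(t^*)\|_2\le K\eps\delta^\alpha$ for some $t^*\in(\tau,2\tau)$. Set $\beta=\alpha/(32\gamma+2)$, so that $A^{1/2}\le\delta^\alpha=\eps^{2\beta}$. Both conclusions follow once $C_*$ is so large that $K\eps^\beta\le1$.
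\end{proof}

\subsection{Iteration}

We conclude with a time iteration in the spirit of \cite{LR95}; see \cite{Mar26} for an account of such methods.

\begin{proof}[Proof of Theorem \ref{th:u}]
Let $\tau_j=\tau_0(1+\beta)^{-j}$, with $\tau_0\le1$ and $2\sum_j\tau_j\le T/2$. Let $0<\eps_0\le e^{-C_*/\tau_0}$ and $\eps_{j+1}=\eps_j^{1+\beta}$. Then $\eps_j\le e^{-C_*/\tau_j}$ for every $j$.

By Section \ref{sec:uglobal} and \eqref{free}, we can reach at some time $t_0\le T/2$ a state in $H^1_0$ with $\|y_x(t_0)\|_2\le\eps_0$. Applying Proposition \ref{prop:step} repeatedly, we obtain times $t_j\uparrow t_\infty\le T$ with $\|y_x(t_j)\|_2\le\eps_j$, and a control bounded by $\eps_0^\beta$ on $(t_0,t_\infty)$. By continuity in $L^2$, $y(t_\infty)=0$. We set $u=0$ afterwards.

If $\|y_0\|_\infty\le\eps_0\sqrt{T/2}$, then by \eqref{free} no control is needed before $t_0$, and $\|u\|_\infty\le\eps_0^\beta$. This proves the last assertion.
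\end{proof}

\section{Controllability with the boundary control alone}\label{sec:v}

We now prove Theorem \ref{th:v}. Throughout this section $u=0$ and $\gamma>1$, and again $\alpha=\min(1,\gamma-1)$.

\subsection{The odd flux}

Let $f(s)=|s|^{\gamma-1}s$. We show that free evolution makes the high modes small whatever the datum, and that a large boundary value erases the datum. The Borsuk--Ulam theorem then cancels the low modes.

\begin{lemma}\label{lem:univ}
For each $\tau>0$ there is $C_\tau$ such that every free solution satisfies $\|y(\tau)\|_\infty\le C_\tau$ and $|\langle y(\tau),e_k\rangle|\le C_\tau/k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $E=\frac12\int_0^1(2-x)y^2$. Multiplying the equation by $(2-x)y$ gives
\[
E'\le-\frac{\gamma}{\gamma+1}\int_0^1|y|^{\gamma+1}\le-\frac12E^{(\gamma+1)/2}.
\]
As $\gamma>1$, this bounds $\|y(\tau/3)\|_2$ independently of $y_0$. By \eqref{free}, $|y|\le C_\tau$ for $t\ge2\tau/3$. We conclude by integrating $\frac{d}{dt}\langle y,e_k\rangle+k^2\pi^2\langle y,e_k\rangle=\langle f(y),e_k'\rangle$ over $(2\tau/3,\tau)$.
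\end{proof}

\begin{lemma}\label{lem:forget}
Let $\sigma,\eta>0$. For all large $\theta$, any two solutions with $v=\theta$ and with data bounded by $\theta$ in absolute value satisfy $\|y(\sigma)-\tilde y(\sigma)\|_1\le\eta$. The same holds with $v=-\theta$.
\end{lemma}

\begin{proof}
Since $f$ is odd, it suffices to treat $v=\theta$. We compare $y$ with the steady state $\vartheta$ studied in \cite{Rob23}. It solves $\vartheta'=\vartheta^\gamma-J$, $\vartheta(0)=\theta$, $\vartheta(1)=0$, where $J>\theta^\gamma$ is determined by $\int_0^\theta(J-s^\gamma)^{-1}ds=1$. It is decreasing and concave, so $\theta(1-x)\le\vartheta\le\theta$. By homogeneity,
\[
a:=\frac{f(y)-f(\vartheta)}{y-\vartheta}\ge c_1\vartheta^{\gamma-1},\qquad c_1=\inf_{s\neq1}\frac{f(s)-1}{s-1}>0 .
\]
Take $\rho=(1-x)(2+x)$, so that $\rho'\le-1$ and $\rho''=-2$. Distinguishing the cases $1-x\le\theta^{-1/2}$ and $1-x>\theta^{-1/2}$, we get for $\theta\ge1$
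\[
-(a\rho'+\rho'')\ge2+c_1(\theta(1-x))^{\gamma-1}\ge c_2\theta^{\alpha/2}\rho ,
\]
with $c_2>0$ depending only on $\gamma$. Since $|y-\vartheta|\le2\theta$, inequality \eqref{kato} gives $\int|y(\sigma)-\vartheta|\rho\le4\theta e^{-c_2\sigma\theta^{\alpha/2}}$. Splitting $(0,1)$ at $1-\theta^{-2}$, we obtain
\[
\|y(\sigma)-\vartheta\|_1\le2/\theta+4\theta^3e^{-c_2\sigma\theta^{\alpha/2}} .
\]
The right-hand side tends to $0$, and the same bound holds for $\tilde y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:v} for $(E_\gamma)$]
The final step in the proof of Theorem \ref{th:main} does not use $u$. It is therefore enough to prove approximate null controllability in an arbitrary time $2\tau$.

Fix $n\geq1$ and $\eta>0$, and divide $(0,\tau)$ into intervals $I_0,\dots,I_n$ of equal length $\sigma$. Choose $\theta\ge\|y_0\|_\infty$ as in Lemma \ref{lem:forget}. For $\xi$ in the sphere $\Sigma=\{\xi\in\R^{n+1}:\max_j|\xi_j|=1\}$, let $v=\theta\xi_j$ on $I_j$ and $v=0$ on $(\tau,2\tau)$. Let $y^\xi$ and $z^\xi$ be the corresponding solutions with data $y_0$ and $0$. Both are bounded by $\theta$.

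The map
\[
\Sigma\ni\xi\longmapsto\big(\langle z^\xi(2\tau),e_k\rangle\big)_{1\le k\le n}\in\R^n
\]
is odd because $f$ is odd. It is continuous by Duhamel's formula and Gronwall's lemma. By the Borsuk--Ulam theorem, it vanishes at some $\xi$. For this $\xi$, Lemma \ref{lem:univ} gives $\|z^\xi(2\tau)\|_2\le C_\tau n^{-1/2}$.

On at least one interval $I_j$ we have $v=\pm\theta$. By Lemma \ref{lem:forget}, $\|y^\xi-z^\xi\|_1\le\eta$ at the end of this interval, and hence at time $2\tau$. At that time both functions are bounded by $C_\tau$. Therefore
\[
\|y^\xi(2\tau)\|_2\le C_\tau n^{-1/2}+(2C_\tau\eta)^{1/2},
\]
which is as small as we wish.
\end{proof}

\subsection{The even flux}

For $\gamma=2$ the obstruction is known \cite{FG07,GI07}. In general it follows from a barrier that is infinite at the controlled endpoint.

\begin{proof}[Proof of Theorem \ref{th:v} for $(F_\gamma)$]
Choose $g\in C^2((0,1])$ with $g(\frac12)=2$, $g(1)=0$ and
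\[
g(x)=-((\gamma-1)x)^{-1/(\gamma-1)}\qquad\text{on }(0,\tfrac14].
\]
On $(0,\frac14]$ we have $g'=f(g)>0$, hence $g''=f'(g)g'$. Let $\Lambda\ge1$ be an upper bound for $f'(g-s)g'-g''$ over $x\in[\frac14,1]$ and $s\in[0,1]$. Then $z=g-\Lambda t$ satisfies
\[
z_t+f(z)_x-z_{xx}=-\Lambda+f'(g-\Lambda t)g'-g''\le0\qquad\text{for }0\le t\le1/\Lambda .
\]
On $(0,\frac14]$ this holds because $f'$ is increasing, and elsewhere by the choice of $\Lambda$.

Take $y_0=\max(g,0)$. For any admissible $v$ the solution $y$ is bounded, so $z\le y$ near $x=0$. By comparison, $y(T)\ge g-1$ for $T\le1/\Lambda$. Since $g-1>0$ near $x=\frac12$, we have $y(T)\ne0$.
\end{proof}

\section{Conclusion and open problems}

\subsection{Other targets}

Theorem \ref{th:main} needs no growth, convexity or symmetry assumption on $f$. This generality does not extend to controllability to trajectories, because of an estimate of Oleinik type that no control can affect.

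\begin{proposition}\label{prop:cosh}
Let $f=\cosh$. There is a free solution $\bar y$ such that, for all small $T>0$, no admissible controls drive $0$ to $\bar y(T)$ in time $T$.
\end{proposition}

\begin{proof}
Let $P=C_0x^{-2}(1-x)^{-2}$, with $C_0$ so large that $P^2>|P'|+|P''|$ on $(0,1)$. Let $y$ be any solution with $y_0=0$. We apply interior parabolic estimates to $y-\int_0^tu$, extended by zero for $t<0$. They show that $p=y_x$ is a classical solution of
\[
p_t+\sinh(y)p_x+\cosh(y)p^2-p_{xx}=0,\qquad p(0,\cdot)=0,
\]
and that $|p|\le C_y/(x(1-x))$ for a constant $C_y$ depending on the solution. In particular $p<P$ near both endpoints. At a first contact point between $p$ and $P$, we would have $p_t\ge0$, $p_x=P'$ and $p_{xx}\le P''$. This gives $0\ge\cosh(y)(P^2-|P'|-|P''|)$, which is impossible. Hence $y_x\le P$ at all times.

The constraint $z'\le P$ defines a closed subset of $L^2(0,1)$. A free solution whose datum lies outside this set stays outside it for a short time.
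\end{proof}

\subsection{Open problems}

\paragraph{} Is $(F_2)$ small-time globally null controllable with $v=0$ when $u$ may be large? The obstructions of \cite{Mar18,NT25} concern small controls. Our method does not apply, since averaging changes $y^2$ only by a constant.

\paragraph{} Which fluxes allow small-time global exact controllability to trajectories? By Proposition \ref{prop:cosh}, some condition on $f$ is needed.

\appendix

\section{Cost of controlling the heat equation with a small drift}

\begin{lemma}\label{lem:moment}
There is $C>0$ such that, for $0<\tau\le1$, $0<|a|\le1$ and $p_0\in L^2(0,1)$, some control with $\|\bar u\|_\infty\le e^{C/\tau}|a|^{-1}\|p_0\|_2$ drives the solution of
\[
p_t+ap_x-p_{xx}=\bar u(t),\qquad p(t,0)=p(t,1)=0,\qquad p(0)=p_0
\]
to zero at time $\tau$.
\end{lemma}

\begin{proof}
We use the moment method, and write again $K=e^{C/\tau}$. The heat equation on $(0,1)$, with a Dirichlet control at one endpoint, is null controllable in time $\tau/2$ with $L^2$ cost at most $K$ \cite{FR71,Sei84}. Take the control that drives $e_k$ to zero, reverse time, and multiply by $-\sqrt2k\pi e^{k^2\pi^2\tau/2}$. This gives $\tilde q_k\in L^2(0,\tau/2)$ with
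\[
\int\tilde q_k(s)e^{-j^2\pi^2s}ds=\delta_{jk}\quad(j\geq1),\qquad\|\tilde q_k\|_2\le Kke^{k^2\pi^2\tau/2}.
\]
Convolve $\tilde q_k$ with the indicator function of $(0,\tau/2)$, and divide by $\int_0^{\tau/2}e^{-k^2\pi^2s}ds\ge\tau/(Ck^2)$. The resulting function $q_k$ is supported in $[0,\tau]$, has the same moments, and satisfies $\|q_k\|_\infty\le Kk^3e^{k^2\pi^2\tau/2}$.

Let $\varphi_k=e^{-ax/2}\sin(k\pi x)$ and $\Lambda_k=k^2\pi^2+a^2/4$. Since $\varphi_k''+a\varphi_k'=-\Lambda_k\varphi_k$,
\[
\langle p(\tau),\varphi_k\rangle=e^{-\Lambda_k\tau}\langle p_0,\varphi_k\rangle+\langle1,\varphi_k\rangle\int_0^\tau e^{-\Lambda_ks}\bar u(\tau-s)ds .
\]
Moreover,
\[
|\langle1,\varphi_k\rangle|=\frac{k\pi\,|1-(-1)^ke^{-a/2}|}{\Lambda_k}\ge\frac{|a|}{Ck}.
\]
We set
\[
\bar u(\tau-s)=-e^{a^2s/4}\sum_{k\ge1}e^{-\Lambda_k\tau}\frac{\langle p_0,\varphi_k\rangle}{\langle1,\varphi_k\rangle}\,q_k(s).
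\]
Then $\langle p(\tau),\varphi_k\rangle=0$ for all $k$, so $p(\tau)=0$. The bound on $\bar u$ follows from $\sum_kk^4e^{-k^2\pi^2\tau/2}\le C\tau^{-5/2}$.
\end{proof}

\end{document}
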